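# An entropic formula for minibatch optimal transport in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minibatch optimal transport couples two distributions by optimally matching samples of size $k$. Existing convergence results let $k\to\infty$ with the distributions fixed, whereas in applications $\log k$ is far below the dimension. For a log-concave source and an arbitrary target, we show that the expected inner product of a matched pair is given by an entropic transport problem in which each target point may carry $\log k$ units of information. The relative error is $O(\log\log k/\log k)$, uniformly in the dimension and in both distributions, and this rate is optimal. For a Gaussian source we find the worst-case error with its exact leading constant. We also bound the relative entropy between the minibatch plan and entropic plans. The key step shows that, for a log-concave source, a bound on conditional relative entropies is nearly equivalent to a bound on the density of the coupling.

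*MSC2020:* Primary 49Q22; secondary 60D05, 60G70.

*Keywords:* Minibatch optimal transport, random matching, entropic regularization, log-concave measures, flow matching.

## 1. Introduction

Consider independent random samples $X_1,\dots,X_k$ and $Y_1,\dots,Y_k$ from a source distribution $\mu$ and a target distribution $\nu$ on $\mathbb R^d$. Let the permutation $\tau$ minimize $\sum_i|X_i-Y_{\tau(i)}|^2$, or equivalently maximize $\sum_i\langle X_i,Y_{\tau(i)}\rangle$. The *minibatch plan* and its *gain* are

$$\pi_k=\mathrm E\,\frac1k\sum_{i=1}^k\delta_{(X_i,Y_{\tau(i)})},\qquad G_k=\int\langle x,y\rangle\,d\pi_k. \tag{1.1}$$

Averaging small transport problems in this way is a standard substitute for solving a large one (Sommerfeld et al., 2019; Fatras et al., 2020). Flow matching models are trained on pairs drawn from $\pi_k$, with $\mu$ Gaussian and $\nu$ the data distribution (Pooladian et al., 2023; Tong et al., 2024). Chen and Levine (2026) relate the excess transport cost of $\pi_k$ to the variance of the training gradient.

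For fixed $\mu$ and $\nu$, the plan $\pi_k$ approaches the optimal plan as $k\to\infty$. Boïté, Delon and Nadjahi (2026) study consistency and rates, and Jeon (2026) obtains sharp asymptotics in the semidiscrete case. For compactly supported marginals and $d\ge5$, the cost converges at the rate $k^{-2/d}$, which cannot be improved in general (Chizat et al., 2020; Manole and Niles-Weed, 2024).

These results say little when $k$ is in the hundreds and $d$ is in the thousands. High dimensions are understood in special settings. Talagrand (1992) treats uniform samples from a cube, letting first $k$ and then $d$ diverge. For product measures and exponentially many points, random coding leads to transport under a mutual information constraint (Saldi, Linder and Yüksel, 2015). Mordant and Segers (2021) study the assignment problem with independent Gaussian entries, which arises when $d$ diverges first. To our knowledge, it has remained open what a batch of size $k$ achieves for a general target when no relation between $k$ and $d$ is imposed.

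We answer this question for all log-concave sources. Let $V(r)$ be the largest gain of a coupling under which, for almost every $y$, the law of $X$ given $Y=y$ has relative entropy at most $r$ with respect to $\mu$. Our main result, Theorem 3.4, gives

$$G_k=\Bigl(1-O\Bigl(\frac{\log\log k}{\log k}\Bigr)\Bigr)V(\log k)$$

with an absolute implied constant. Nothing is assumed about the target beyond a second moment. The main tool is Proposition 3.9, which compares $V$ with capacity constrained transport.

For a Gaussian source, Theorem 3.5 identifies the worst-case error over all targets and dimensions. It is the classical second-order term in the expected maximum of $k$ normal variables. Theorem 3.6 passes from gains to plans. As an illustration, we obtain the exact constant in the matching problem for Brownian paths.

## 2. Transport under an information constraint

### 2.1 Definitions

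Let $\Pi$ be the set of couplings of $\mu$ and $\nu$, and let $D$ denote relative entropy. For $\pi\in\Pi$, write $\pi^y$ for the law of $X$ given $Y=y$, and put

$$G(\pi)=\int\langle x,y\rangle\,d\pi,\qquad I_\pi(y)=D(\pi^y\|\mu),\qquad I(\pi)=\int I_\pi\,d\nu .$$

Thus $I(\pi)$ is the mutual information. Define

$$\Pi(r)=\{\pi\in\Pi: I_\pi\le r\ \ \nu\text{-a.e.}\},\qquad V(r)=\sup_{\pi\in\Pi(r)}G(\pi). \tag{2.1}$$

Since relative entropy is convex, $V$ is concave. Pointwise entropy constraints were proposed for discrete transport by Van Assel et al. (2023).

We use two related problems. The first is

$$\overline V(r)=\sup\{G(\pi):\pi\in\Pi,\ I(\pi)\le r\},$$

which is ordinary entropic transport (Cuturi, 2013; Bai, Wu and Özgür, 2023). The maximizer $\pi_\varepsilon$ of $G-\varepsilon I$ over $\Pi$ is called the Sinkhorn plan. We write $\pi_{\varepsilon,k}$ for the maximizer over $\Pi(\log k)$. The second is the capacity constrained problem of Korman and McCann (2015),

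$$K(N)=\sup\{G(\pi):\pi\in\Pi,\ \pi\le N\,\mu\otimes\nu\}.$$

Replacing the $k$ matched pairs in (1.1) by all $k^2$ pairs shows that $\pi_k\le k\,\mu\otimes\nu$. Hence

$$\pi_k\in\Pi(\log k),\qquad G_k\le K(k)\le V(\log k)\le\overline V(\log k). \tag{2.2}$$

### 2.2 Maxima and exponential tilting

The following heuristic explains why $G_k$ should be close to $V(\log k)$. Suppose that the source point $x$ has a price $\varphi(x)$. A target point $y$ then ranks its possible partners by $Z(x)=\langle x,y\rangle-\varphi(x)$.

In a batch, $y$ obtains roughly the best of $k$ draws, so $Z$ is near its upper $1/k$ quantile. In (2.1), $y$ instead obtains an exponential tilt of $\mu$ with relative entropy $\log k$. For a general $Z$ the tilt can do much better, by placing a little mass very far out. For the quadratic cost, however, the price can be taken convex. Then $Z$ is concave, its tail under a log-concave law is log-concave, and the two mechanisms reach nearly the same height.

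The proofs must construct such a price and must also respect the rule that each sample point is used once.

## 3. Asymptotic theory

Throughout, $k\ge3$ in the statements of results, and $C$ denotes an absolute constant that may change between occurrences. We write $\gamma$ for the standard Gaussian measure on $\mathbb R^d$.

### 3.1 Conditions

**Condition 3.1.** The distributions $\mu$ and $\nu$ have mean zero and finite second moments.

Centering is only a normalization, since translations do not affect the optimal permutation. It gives $G_1=V(0)=0$.

**Condition 3.2.** The source $\mu$ is log-concave: $\mu(\theta A+(1-\theta)B)\ge\mu(A)^\theta\mu(B)^{1-\theta}$ for closed sets $A,B$ and $0<\theta<1$.

**Remark 3.3.** Condition 3.2 covers Gaussian laws and uniform laws on convex bodies. It cannot be dropped. Let $\mu=\nu$ be uniform on $\{\pm e_1,\dots,\pm e_d\}$ with $2d\ge k$. Then $G_k\le k/(2d)$. Mixing the diagonal and independent couplings gives $V(\log k)\ge\log k/\log(2d)$. The ratio $G_k/V(\log k)$ therefore tends to zero as $d\to\infty$.

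### 3.2 Main theorems

**Theorem 3.4.** Assume Conditions 3.1 and 3.2. There is an absolute constant $C_0$ such that, for $0<\delta\le1/2$,

$$(1-\delta)V(r)\le G_k\qquad\text{whenever}\qquad 0\le r\le\log k-C_0\log\frac{\log k}{\delta}. \tag{3.1}$$

In particular,

$$\Bigl(1-C\,\frac{\log\log k}{\log k}\Bigr)V(\log k)\le G_k\le V(\log k). \tag{3.2}$$

For the source used in flow matching, the worst-case error can be determined.

**Theorem 3.5.** Assume Condition 3.1, let $\mu=\gamma$, and put $\sigma^2=\mathrm E|Y_1|^2$. Then

$$G_k\ge\Bigl(1-\frac{\log\log k}{4\log k}\Bigr)V(\log k)-\frac{C\sigma}{\sqrt{\log k}}. \tag{3.3}$$

Moreover, with the supremum taken over all dimensions and all targets with $\sigma>0$,

$$\sup_{d,\nu}\frac{V(\log k)-G_k}{\sigma}=\frac{\log\log k+O(1)}{2\sqrt{2\log k}}. \tag{3.4}$$

The proof also shows that $V(\log k)\le\sigma\sqrt{2\log k}$. Hence (3.4) implies that the rate in (3.2) is optimal.

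**Theorem 3.6.** Assume Condition 3.1 and let $\varepsilon>0$. The plans $\pi_\varepsilon$ and $\pi_{\varepsilon,k}$ exist and are unique. If $\pi^\circ$ is either of them, then

$$D(\pi_k\|\pi^\circ)\le\log k-I(\pi^\circ)+\frac{G(\pi^\circ)-G_k}{\varepsilon}. \tag{3.5}$$

If Condition 3.2 also holds, then

$$D(\pi_k\|\pi_{\varepsilon,k})\le\log k-I(\pi_{\varepsilon,k})+C\,\frac{V(\log k)}{\varepsilon\log k}\,\log\log k. \tag{3.6}$$

The difference $\log k-I(\pi_{\varepsilon,k})$ is the unused part of the information budget. It vanishes when the constraint is active almost everywhere. If in addition $V(\log k)=O(\varepsilon\log k)$, the bound is $O(\log\log k)$. Section 4.1 gives an example.

**Remark 3.7.** For general targets, $V$ cannot be replaced by $\overline V$ in (3.2). Take $\mu=\gamma$ and $\nu=p\nu_0+(1-p)\delta_0$, where $\nu_0$ is uniform on $\{\pm d^{-1/2}\}^d$. Giving each $Y_j$ its best partner shows that $G_k\le p\sqrt{2\log k}$. Spending information $p^{-1}\log k$ on the component $\nu_0$ gives $\liminf_{d\to\infty}\overline V(\log k)\ge\sqrt{2p\log k}$, by (4.1) below.

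**Remark 3.8.** For $\mu=\gamma$, replace $X$ by $aX+\sqrt{1-a^2}\,X'$, where $0<a<1$ and $X'\sim\gamma$ is independent. This multiplies the gain by $a$. By the Gaussian logarithmic Sobolev inequality, it multiplies $I_\pi$ by at most $a^2$. Thus $V(r)/\sqrt r$ is nonincreasing, and (3.2) gives, as $k\to\infty$,

$$G_l\le(1+o(1))\sqrt{\log l/\log k}\;G_k,$$

uniformly in $l\ge k$, $d$ and $\nu$. Squaring the batch size improves the gain by a factor of at most $\sqrt2+o(1)$, whatever the data.

Theorem 3.4 rests on the following converse to the inequality $K(N)\le V(\log N)$.

**Proposition 3.9.** Under Conditions 3.1 and 3.2, for all $r>0$ and $N>1$,

$$V(r)\le\Bigl(1+\frac{(1+r)e^{r+2}}{N-1}\Bigr)K(N).$$

Section 5 contains the proofs of the proposition and the three theorems.

## 4. Examples

### 4.1 Binary targets

Let $\mu=\gamma$ and let $\nu$ be uniform on $\{\pm1\}^d$. For $\beta=1/\varepsilon$, consider the coupling whose density with respect to $\mu\otimes\nu$ is

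$$\prod_{i=1}^d\bigl(1+y_i\tanh\beta x_i\bigr)=\frac{e^{\beta\langle x,y\rangle}}{\prod_i\cosh\beta x_i}.$$

For any $\pi\in\Pi$, the relative entropy of $\pi$ with respect to this coupling equals $I(\pi)-\beta G(\pi)$ plus a constant. The coupling is therefore $\pi_\varepsilon$.

Its gain is $d\,g(\beta)$, where $g(\beta)=\mathrm E[\xi\tanh\beta\xi]$ and $\xi$ is standard normal. By symmetry, $I_{\pi_\varepsilon}(y)=d\,\iota(\beta)$ for every $y$, where $\iota$ increases continuously from $0$ to $\log2$. As $\beta\to0$, we have $g(\beta)\sim\beta$ and $\iota(\beta)\sim\beta^2/2$. Hence, for fixed $r$,

$$\liminf_{d\to\infty}\,d^{-1/2}V(r)\ge\sqrt{2r}. \tag{4.1}$$

**Corollary 4.1.** Let $k\to\infty$ with $\log k\le cd$ for a fixed $c<\log2$, and choose $\varepsilon$ so that $I(\pi_\varepsilon)=\log k$. Then

$$D(\pi_k\|\pi_\varepsilon)=O(\log\log k),\qquad D(\pi_k\|\mu\otimes\nu)=\log k-O(\log\log k).$$

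*Proof.* Here $\pi_\varepsilon\in\Pi(\log k)$, $\sigma=\sqrt d$ and $\beta=O(\sqrt{(\log k)/d})$. By (3.4), $\beta(G(\pi_\varepsilon)-G_k)\le O(\log\log k)$. Both claims now follow from

$$0\le D(\pi_k\|\pi_\varepsilon)=I(\pi_k)-\log k+\beta\bigl(G(\pi_\varepsilon)-G_k\bigr)$$

and $I(\pi_k)\le\log k$. ∎

### 4.2 Gaussian targets

Let $\mu=\gamma$ and $\nu=\mathcal N(0,\operatorname{diag}(a_1^2,\dots,a_d^2))$ with $a_i>0$. Any pair of nondegenerate centered Gaussian laws reduces to this case by linear maps that preserve $\langle x,y\rangle$. Define $\rho_i\in(0,1)$ and two functions of $\varepsilon$ by

$$\frac{\rho_i}{1-\rho_i^2}=\frac{a_i}{\varepsilon},\qquad \mathcal I(\varepsilon)=-\frac12\sum_i\log(1-\rho_i^2),\qquad \mathcal G(\varepsilon)=\sum_ia_i\rho_i. \tag{4.2}$$

**Corollary 4.2.** Let $\varepsilon$ solve $\mathcal I(\varepsilon)=\log k$. Then

$$\Bigl(1-C\sqrt{\frac{\log\log k}{\log k}}\Bigr)\mathcal G(\varepsilon)\le G_k\le\mathcal G(\varepsilon),\qquad D(\pi_k\|\pi_\varepsilon)\le\frac{C\sqrt{\log k\,\log\log k}}{1-\max_i\rho_i^2}.$$

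### 4.3 Brownian paths

Since our bounds do not involve $d$, they also apply in infinite dimension.

**Corollary 4.3.** Let $X_i$ and $Y_i$ be independent standard Brownian motions on $[0,1]$. As $k\to\infty$,

$$\mathrm E\min_\tau\frac1k\sum_{i=1}^k\|X_i-Y_{\tau(i)}\|_{L^2}^2\sim\frac{2A^2}{\pi^2\log k},\qquad A=\int_0^1\sqrt{\frac{\rho}{1-\rho^2}}\,d\rho\approx1.198.$$

The order $1/\log k$ agrees with the rates of Boissard and Le Gouic (2014). The optimal squared quantization error with $k$ paths is asymptotic to $2/(\pi^2\log k)$ (Luschgy and Pagès, 2004), so random matching costs the extra factor $A^2\approx1.436$. Corollaries 4.2 and 4.3 are proved in Appendix A.

## 5. Proofs

### 5.1 Preliminaries

We use the entropy inequality $\int f\,dQ\le D(Q\|\mu)+\log\int e^f d\mu$. Applied to linear functions, it shows that

$$D(Q\|\gamma)\le r\quad\Longrightarrow\quad\Bigl|\int x\,dQ\Bigr|\le\sqrt{2r}. \tag{5.1}$$

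The first lemma makes the heuristic of Section 2.2 precise. For linear $Z$, it is a form of the comparison between the Cramér transform and half-space depth in Brazitikos and Chasapis (2024).

**Lemma 5.1.** Let $\mu$ be log-concave, let $D(Q\|\mu)\le r$ with $r>0$, and let $Z:\mathbb R^d\to\mathbb R$ be concave and $Q$-integrable. Then

$$\int Z\,dQ\le(1+r)e^{r+2}\int Z_+\,d\mu.$$

*Proof.* Put $\Lambda(u)=-\log\mu(Z\ge u)\in[0,\infty]$. Concavity of $Z$ gives

$$\{Z\ge\theta u+(1-\theta)v\}\supset\theta\{Z\ge u\}+(1-\theta)\{Z\ge v\},$$

so $\Lambda$ is convex. Moreover, $\mu(\Lambda(Z)\ge s)\le e^{-s}$ for $s\ge0$. Hence $\int e^{\theta\Lambda(Z)}d\mu\le1/(1-\theta)$ for $0<\theta<1$.

Let $t=\int Z\,dQ$. By Jensen's inequality and the entropy inequality with $\theta=r/(1+r)$,

$$\Lambda(t)\le\int\Lambda(Z)\,dQ\le\Bigl(1+\frac1r\Bigr)\bigl(r+\log(1+r)\bigr)\le r+2+\log(1+r).$$

If $t>0$, the claim follows from $\int Z_+d\mu\ge te^{-\Lambda(t)}$. If $t\le0$, it is trivial. ∎

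In Gaussian space there is a sharper version. Let $\Phi$ be the standard normal distribution function, and put $z_N=\Phi^{-1}(1-1/N)$ for $N\ge2$. The *upper $1/N$ density* of a function $Z$ is $g=N(1_{\{Z>t\}}+\theta1_{\{Z=t\}})$, where $t\in\mathbb R$ and $\theta\in[0,1]$ are chosen so that $\int g\,d\gamma=1$.

**Lemma 5.2.** Let $Z$ be concave and $Q$-integrable, with $\int Z\,d\gamma=0$. Suppose that $D(Q\|\gamma)\le r$, $r>0$ and $z_N\le\sqrt{2r}$. Then the upper $1/N$ density $g$ of $Z$ satisfies

$$\int Zg\,d\gamma\ge\frac{z_N}{\sqrt{2r}}\int Z\,dQ.$$

*Proof.* Ehrhard's (1983) inequality states that, for nonempty convex sets $A,B$,

$$\Phi^{-1}\bigl(\gamma(\theta A+(1-\theta)B)\bigr)\ge\theta\,\Phi^{-1}(\gamma(A))+(1-\theta)\,\Phi^{-1}(\gamma(B)).$$

Applied to superlevel sets of $Z$, it shows that the nondecreasing function $h(s)=\sup\{u:\gamma(Z\ge u)\ge\Phi(-s)\}$ is concave.

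By the randomized quantile transform, we can write $Z(X)=h(\xi)$ almost surely, where $\xi$ is a function of $X$ and an independent uniform variable, and $\xi$ is standard normal when $X\sim\gamma$. When $X\sim Q$, the law of $\xi$ has relative entropy at most $r$. By (5.1), its mean is then at most $\sqrt{2r}$.

Jensen's inequality gives $\int Z\,dQ\le h(\sqrt{2r})$ and $0=\int Z\,d\gamma\le h(0)$. Since $0\le z_N\le\sqrt{2r}$, concavity yields

$$\int Zg\,d\gamma\ge h(z_N)\ge\frac{z_N}{\sqrt{2r}}\,h(\sqrt{2r})\ge\frac{z_N}{\sqrt{2r}}\int Z\,dQ.\qquad∎$$

For $f\in L^2(\gamma)$ with mean zero and Hermite components $f_n$, define $\|f\|_{-1}^2=\sum_{n\ge1}\|f_n\|_2^2/n$. Since $\|\nabla\varphi\|_2^2=\sum_nn\|\varphi_n\|_2^2$, every Lipschitz function $\varphi$ satisfies

$$\Bigl|\int\varphi f\,d\gamma\Bigr|\le\|\nabla\varphi\|_2\,\|f\|_{-1}. \tag{5.2}$$

Negative Sobolev norms are a familiar tool in matching (Ambrosio, Stra and Trevisan, 2019). The next estimate follows the hypercontractive proof of Talagrand's $L^1$–$L^2$ inequality (Talagrand, 1994; Cordero-Erausquin and Ledoux, 2012).

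**Lemma 5.3.** If $N\ge2$, $0\le g\le N$ and $\int g\,d\gamma=1$, then $\|g-1\|_{-1}^2\le4N/\log N$.

*Proof.* Let $P_t$ be the Ornstein–Uhlenbeck semigroup. Nelson's (1973) inequality states that $\|P_tg\|_2\le\|g\|_p$ for $p=1+e^{-2t}$. Since $\|g\|_p^p\le N^{p-1}$, we get

$$\|P_t(g-1)\|_2^2\le N^{1-\tanh t}\le N^{1-3t/4},\qquad 0\le t\le1.$$

Increasing $t$ by one multiplies the left-hand side by at most $e^{-2}$. Hence

$$\|g-1\|_{-1}^2=2\int_0^\infty\|P_t(g-1)\|_2^2\,dt\le\frac{2}{1-e^{-2}}\cdot\frac{4N}{3\log N}\le\frac{4N}{\log N}.\qquad∎$$

The last lemma converts a coupling with bounded density into a matching. It uses the row and column rounding of Altschuler, Weed and Rigollet (2017), with an extra weight that makes the expectation exact.

**Lemma 5.4.** Assume Conditions 3.1 and 3.2. Let $N\ge1$ and $\eta=4\sqrt{N/k}<1$. Then

$$(1-\eta)K(N)\le\bigl(1+C\sqrt\eta\,\log k\bigr)G_k.$$

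*Proof.* Let $\pi\in\Pi$ have density $q\le N$ with respect to $\mu\otimes\nu$. Put

$$q_{ij}=q(X_i,Y_j),\qquad R_i=\frac1k\sum_jq_{ij},\qquad R'_j=\frac1k\sum_iq_{ij},$$

and let $u_i=1/\max(1,R_i)$ and $v_j=1/\max(1,R'_j)$.

Given $(X_i,Y_j)$, the variables $q_{il}$ with $l\ne j$ are independent, with mean one and variance at most $N$. Therefore

$$\mathrm E[(R_i-1)_+\mid X_i,Y_j]\le N/k+\sqrt{N/k}\le\eta/2,$$

and the same holds for $R'_j$. Since $u_iv_j\ge1-(R_i-1)_+-(R'_j-1)_+$, we obtain $w_{ij}:=\mathrm E[u_iv_j\mid X_i,Y_j]\ge1-\eta$. Define

$$P_{ij}=\frac{1-\eta}{w_{ij}}\cdot\frac{q_{ij}u_iv_j}{k}.$$

All row and column sums of $P$ are at most one, and $\mathrm E[P_{ij}\mid X_i,Y_j]=(1-\eta)q_{ij}/k$. Thus the column deficits $c_j=1-\sum_iP_{ij}$ satisfy

$$\mathrm E[c_j^2\mid Y_j]\le\mathrm E[c_j\mid Y_j]=\eta.$$

Complete $P$ to a doubly stochastic matrix by adding a nonnegative matrix, whose column sums are necessarily $c_j$. A doubly stochastic matrix is an average of permutation matrices, so

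$$G_k\ge(1-\eta)G(\pi)-\frac1k\sum_j\mathrm E\Bigl[c_j\max_i|\langle X_i,Y_j\rangle|\Bigr].$$

For log-concave $\mu$, Borell's (1974) lemma gives $\|\langle X_1,y\rangle\|_p\le Cp\,\|\langle X_1,y\rangle\|_1$ for $p\ge1$. With $p=2\log k$,

$$\bigl\|\max_i|\langle X_i,y\rangle|\bigr\|_2\le k^{1/p}\|\langle X_1,y\rangle\|_p\le C\log k\;\mathrm E|\langle X_1,y\rangle|.$$

The Cauchy–Schwarz inequality, conditionally on $Y_j$, now yields

$$G_k\ge(1-\eta)G(\pi)-C\sqrt\eta\,\log k\;\mathrm E|\langle X_1,Y_1\rangle|.$$

It remains to bound the last expectation. Average the optimal matchings over all choices of two source points and two target points. The result couples the two empirical measures, so $G_k\ge G_2$. By centering and Jensen's inequality,

$$G_2=\tfrac14\mathrm E|\langle X_1-X_2,Y_1-Y_2\rangle|\ge\tfrac14\mathrm E|\langle X_1,Y_1\rangle|.$$

Taking the supremum over $\pi$ proves the lemma. ∎

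### 5.2 Proof of Proposition 3.9

We construct a convex price, bound the expected excess over it, and apply Lemma 5.1.

Let $\mathcal Q$ be the set of $q\in L^2(\mu\otimes\nu)$ with $0\le q\le N$ and $\int q(x,y)\,\nu(dy)=1$ for $\mu$-almost every $x$. This set is convex and weakly compact. For $\psi\in L^2(\nu)$ with mean zero, put

$$W_x(y)=\langle x,y\rangle-\psi(y),\qquad L(q,\psi)=\iint q(x,y)W_x(y)\,d\mu\,d\nu.$$

The infimum of $L(q,\psi)$ over $\psi$ is the gain of $q$ if $q$ is the density of a coupling, and $-\infty$ otherwise. The function $L$ is affine and continuous in each argument, so Sion's (1958) minimax theorem gives

$$K(N)=\inf_\psi\max_{q\in\mathcal Q}L(q,\psi)=\inf_\psi\int T_\psi\,d\mu, \tag{5.3}$$

where

$$T_\psi(x)=\sup\Bigl\{\int gW_x\,d\nu:\ 0\le g\le N,\ \int g\,d\nu=1\Bigr\}.$$

For the second equality in (5.3), the supremum may be restricted to a countable dense set of admissible $g$, so near-maximizers can be chosen measurably in $x$.

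Fix $\psi$ and write $T=T_\psi$. As a supremum of affine functions with bounded slopes, $T$ is convex and Lipschitz. Since $\int W_x\,d\nu=0$, the choice $g=1$ shows that $T\ge0$.

Fix $x$, and let $B=\{y:W_x(y)>T(x)\}$ and $p=\nu(B)$. Then $p<1/N$, since otherwise $g=1_B/p$ would be admissible and would give a value above $T(x)$. Consequently, $g=(N-1)1_B+1-(N-1)p$ is admissible, and

$$T(x)\ge(N-1)\int_BW_x\,d\nu\ge(N-1)\int\bigl(W_x-T(x)\bigr)_+\,d\nu. \tag{5.4}$$

The function $Z(x,y)=W_x(y)-T(x)$ is concave in $x$. Let $\pi\in\Pi(r)$. Apply Lemma 5.1 with $Q=\pi^y$, integrate over $y$, and use (5.4):

$$\int Z\,d\pi\le(1+r)e^{r+2}\iint Z_+\,d\mu\,d\nu\le\frac{(1+r)e^{r+2}}{N-1}\int T\,d\mu.$$

Finally, $G(\pi)=\int Z\,d\pi+\int T\,d\mu$. Taking the infimum over $\psi$ and using (5.3) completes the proof. ∎

### 5.3 Proof of Theorem 3.4

We may assume $r>0$. Put $b=\delta/\log k<1/2$ and $N=kb^{C_1}$. Choose the absolute constant $C_1$ so large that both $\eta$ and $C\sqrt\eta\log k$ in Lemma 5.4 are at most $\delta/3$. Then choose $C_0$ so large that every $r$ in (3.1) satisfies

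$$(1+r)e^{r+2}\le e^2(1+\log k)\,kb^{C_0}\le\delta N/6.$$

This forces $N\ge2$, and hence $\delta N/6\le\delta(N-1)/3$. Proposition 3.9 and Lemma 5.4 give

$$G_k\ge\frac{1-\delta/3}{(1+\delta/3)^2}\,V(r)\ge(1-\delta)V(r),$$

which is (3.1).

For large $k$, take $\delta=1/\log k$ and $r=\log k-2C_0\log\log k$. Concavity of $V$ and $V(0)=0$ give $V(r)\ge(r/\log k)V(\log k)$, and the lower bound in (3.2) follows. For the remaining $k$ it follows from $G_k\ge0$ after enlarging $C$. The upper bound is (2.2). ∎

### 5.4 Proof of Theorem 3.5

Let $\nu_j$ be the empirical measure of $Y_1,\dots,Y_j$, and let $S_j$ be the expected maximal gain of a coupling of $\gamma$ and $\nu_j$. Note that $S_1=0$. We first establish

$$G_k\ge\frac1k\sum_{j=1}^kS_j, \tag{5.5}$$

$$S_j\ge\frac{z_j}{\sqrt{2\log k}}\,V(\log k)-\frac{2\sigma}{\sqrt{\log j}},\qquad 2\le j\le k. \tag{5.6}$$

*Proof of (5.5).* The argument comes from online matching (Gupta et al., 2019; Chen et al., 2023). Match $X_1$ to $Y_J$ according to an optimal coupling of $\gamma$ and $\nu_k$, choosing uniformly among labels with the same value. Given $Y_1,\dots,Y_k$, the label $J$ is uniform. The unmatched target points are therefore an i.i.d. sample from $\nu$, independent of $X_2,\dots,X_k$. Matching the remaining points optimally gives $kG_k\ge S_k+(k-1)G_{k-1}$. Induction yields (5.5).

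*Proof of (5.6).* We obtain a convex price by averaging the dual solution over all samples. By Kantorovich duality and Brenier's (1991) theorem, there is a function

$$\varphi(x)=\max_{i\le j}\bigl(\langle x,Y_i\rangle-\psi_i\bigr),\qquad\int\varphi\,d\gamma=0,$$

such that $\nabla\varphi$ maps $\gamma$ to $\nu_j$ and the maximal gain equals $j^{-1}\sum_i\psi_i$. This function is unique and depends measurably on the sample. It satisfies $\mathrm E\|\nabla\varphi\|_2^2=\sigma^2$ and $|\varphi(x)|\le(|x|+\sqrt d)\max_i|Y_i|$. Hence $\overline\varphi=\mathrm E\varphi$ is convex and Lipschitz, with $\int\overline\varphi\,d\gamma=0$.

Put $Z_y(x)=\langle x,y\rangle-\overline\varphi(x)$, and let $g_y$ be its upper $1/j$ density. For $\pi\in\Pi(\log k)$ we have $G(\pi)=\iint Z_y\,d\pi^y\,d\nu$. Since $z_j\le\sqrt{2\log k}$, Lemma 5.2 gives

$$\frac{z_j}{\sqrt{2\log k}}\,V(\log k)\le\iint Z_y\,g_y\,d\gamma\,d\nu. \tag{5.7}$$

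Let $f=j^{-1}\sum_{i\le j}g_{Y_i}$ and $\overline f=\mathrm Ef$. Multiply the inequality $\langle x,Y_i\rangle-\varphi(x)\le\psi_i$ by $g_{Y_i}(x)$, integrate over $x$, average over $i$, and take expectations:

$$\iint\langle x,y\rangle g_y\,d\gamma\,d\nu\le S_j+\mathrm E\int\varphi f\,d\gamma.$$

Subtracting $\int\overline\varphi\,\overline f\,d\gamma=\mathrm E\int\varphi\overline f\,d\gamma$ from both sides gives

$$\iint Z_y\,g_y\,d\gamma\,d\nu\le S_j+\mathrm E\int\varphi\,(f-\overline f)\,d\gamma. \tag{5.8}$$

The norm $\|\cdot\|_{-1}$ is a Hilbert norm and the functions $g_{Y_i}$ are i.i.d. By Lemma 5.3,

$$\mathrm E\|f-\overline f\|_{-1}^2\le\frac1j\,\mathrm E\|g_{Y_1}-1\|_{-1}^2\le\frac4{\log j}.$$

By (5.2) and the Cauchy–Schwarz inequality, the last term in (5.8) is at most $2\sigma/\sqrt{\log j}$. Together with (5.7), this proves (5.6).

*Proof of (3.3).* The function $\Phi(-z)e^{z^2/2}$ is decreasing, so $z_k^2-z_j^2\le2\log(k/j)$ for $2\le j\le k$. This remains true for $j=1$ if we set $z_1=0$. Thus $z_k-z_j\le2\log(k/j)/z_k$, and

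$$\frac1k\sum_{j=1}^kz_j\ge z_k-\frac2{z_k}.$$

Also, $k^{-1}\sum_{j=2}^k(\log j)^{-1/2}\le C/\sqrt{\log k}$. Combining these bounds with (5.5) and (5.6), we obtain

$$G_k\ge\frac{z_k-2/z_k}{\sqrt{2\log k}}\,V(\log k)-\frac{C\sigma}{\sqrt{\log k}}. \tag{5.9}$$

Let $m_k$ be the expected maximum of $k$ independent standard normal variables. It is classical (Cramér, 1946, Section 28.6) that both $z_k$ and $m_k$ equal

$$\sqrt{2\log k}-\frac{\log\log k+O(1)}{2\sqrt{2\log k}}. \tag{5.10}$$

By (5.1), $V(\log k)\le\sigma\sqrt{2\log k}$. Substituting (5.10) into (5.9) therefore gives (3.3).

*Proof of (3.4).* The upper bound follows from (3.3) and $V(\log k)\le\sigma\sqrt{2\log k}$. For the lower bound, take the binary target of Section 4.1, for which $\sigma=\sqrt d$. Then

$$G_k\le\mathrm E\max_i\langle X_i,Y_1\rangle=\sigma m_k.$$

Letting $d\to\infty$ and using (4.1), we see that the supremum is at least $\sqrt{2\log k}-m_k$. Now apply (5.10). ∎

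### 5.5 Proof of Theorem 3.6

We use Theorems 2.1 and 2.2 of Csiszár (1975). Let $\mathcal C$ be a convex set of probability measures that is closed in total variation, and suppose that $D(\cdot\|R)$ is finite somewhere on $\mathcal C$. Then $D(\cdot\|R)$ has a unique minimizer $\pi^\circ$ on $\mathcal C$, and

$$D(\pi\|\pi^\circ)\le D(\pi\|R)-D(\pi^\circ\|R),\qquad\pi\in\mathcal C.$$

Take $R$ proportional to $e^{-|x-y|^2/(2\varepsilon)}\,\mu\otimes\nu$. On $\Pi$, the quantity $D(\pi\|R)$ equals $I(\pi)-G(\pi)/\varepsilon$ plus a constant, and it is finite at $\mu\otimes\nu$.

The set $\Pi$ is convex and closed, and so is $\Pi(\log k)$. Indeed, if couplings in $\Pi(\log k)$ converge in total variation, then along a subsequence their conditional laws converge in total variation for $\nu$-almost every $y$, and relative entropy is lower semicontinuous.

By (2.2), both sets contain $\pi_k$, and $I(\pi_k)\le\log k$. This proves (3.5). Inequality (3.6) follows from $G(\pi_{\varepsilon,k})\le V(\log k)$ and (3.2). ∎

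## Appendix A. Calculations for Gaussian targets

In the setting of Section 4.2, write $X=(\xi_i)$ and $Y=(a_i\zeta_i)$ with standard normal coordinates. Couple each pair $(\xi_i,\zeta_i)$ independently, as a bivariate normal vector with correlation $\rho_i$. By (4.2), the logarithm of the density of this coupling is $\langle x,y\rangle/\varepsilon$ plus a quadratic function of $x$ and one of $y$. As in Section 4.1, the coupling is therefore $\pi_\varepsilon$. Its gain is $\mathcal G(\varepsilon)$ and its mutual information is $\mathcal I(\varepsilon)$. Consequently,

$$\overline V(\mathcal I(\varepsilon))=\mathcal G(\varepsilon),\qquad G_k\le\mathcal G(\varepsilon)+\varepsilon\bigl(\log k-\mathcal I(\varepsilon)\bigr). \tag{A.1}$$

To apply Theorem 3.4, we must control the pointwise information

$$I_{\pi_\varepsilon}(Y)=\mathcal I(\varepsilon)+\frac12\sum_i\rho_i^2(\zeta_i^2-1).$$

For weights $w_i\ge0$, the sum $\sum_iw_i(\zeta_i^2-1)$ exceeds $2\|w\|_2\sqrt t+2\|w\|_\infty t$ with probability at most $e^{-t}$ (Laurent and Massart, 2000, Lemma 1). Note that $\sum_i\rho_i^4\le2\mathcal I(\varepsilon)$. For $t\ge2$, there is therefore a symmetric set $B$ with $\nu(B)=e^{-t}$ outside which

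$$I_{\pi_\varepsilon}\le r_t:=\mathcal I(\varepsilon)+\sqrt{2t\,\mathcal I(\varepsilon)}+t.$$

For $y\in B$, replace $\pi_\varepsilon^y$ by the law of $X$ given $Y\in B$. This preserves both marginals. The new conditional law is centered and has density at most $e^t$, so the new coupling lies in $\Pi(r_t)$. By the Cauchy–Schwarz inequality, the loss in gain is

$$\sum_ia_i\rho_i\,\mathrm E[\zeta_i^21_B(Y)]\le\sqrt3\,e^{-t/2}\,\mathcal G(\varepsilon).$$

Thus (3.1) gives

$$G_k\ge(1-\delta)\bigl(1-\sqrt3e^{-t/2}\bigr)\mathcal G(\varepsilon)\qquad\text{if}\quad r_t\le\log k-C_0\log\frac{\log k}\delta. \tag{A.2}$$

*Proof of Corollary 4.2.* The upper bound on $G_k$ is (A.1). For the lower bound we may assume that $k$ is large. Take $t=\log\log k$ and $\delta=1/\log k$. Choose $\varepsilon'$ with

$$\mathcal I(\varepsilon')=\log k-C\sqrt{\log k\,\log\log k},$$

where $C$ is large enough for (A.2) to apply at $\varepsilon'$. Concavity of $\overline V$ gives $\mathcal G(\varepsilon')\ge\mathcal G(\varepsilon)\,\mathcal I(\varepsilon')/\log k$, and the lower bound follows. The relative entropy bound then follows from (3.5) and

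$$\frac{\mathcal G(\varepsilon)}{\varepsilon}=\sum_i\frac{\rho_i^2}{1-\rho_i^2}\le\frac{2\log k}{1-\max_i\rho_i^2}.\qquad∎$$

*Proof of Corollary 4.3.* In the Karhunen–Loève basis, $\langle X,Y\rangle=\sum_ia_i\xi_i\zeta_i$ with $a_i=(\pi(i-1/2))^{-2}$. The expected matching cost is $2\sum_ia_i-2G_k$. Truncating to $d$ coordinates changes $G_k$ by at most $\sum_{i>d}a_i$, and the truncated sums in (4.2) increase to finite limits. Hence (A.1) and (A.2) bound $G_k$ also when the sums are infinite.

Define $\rho(u)\in(0,1)$ by $\rho/(1-\rho^2)=u^{-2}$. Then $\rho_i=\rho(u_i)$ and $a_i=\varepsilon/u_i^2$, where $u_i=\pi(i-1/2)\sqrt\varepsilon$. The functions $-\frac12\log(1-\rho^2)$ and $(1-\rho)/u^2=\rho/(1+\rho)$ are decreasing in $u$. Integration by parts shows that each has integral $\int_0^1u^{-1}d\rho=A$ over $(0,\infty)$. By Riemann sums, as $\varepsilon\to0$,

$$\mathcal I(\varepsilon)\sim\frac{A}{\pi\sqrt\varepsilon},\qquad \mathcal R(\varepsilon):=2\sum_ia_i(1-\rho_i)\sim\frac{2A\sqrt\varepsilon}{\pi}\sim\frac{2A^2}{\pi^2\,\mathcal I(\varepsilon)}.$$

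Choose $\varepsilon$ and $\varepsilon'$ with $\mathcal I(\varepsilon)=\log k$ and $\mathcal I(\varepsilon')=\log k-(\log k)^{3/4}$. By (A.1), the cost is at least $\mathcal R(\varepsilon)$. By (A.2) with $t=4\log\log k$ and $\delta=(\log k)^{-2}$, it is at most $\mathcal R(\varepsilon')+O((\log k)^{-2})$ for large $k$. Both bounds are asymptotic to $2A^2/(\pi^2\log k)$. ∎
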